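\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Uh}{\widehat{U}}
\newcommand{\Vh}{\widehat{V}}
\newcommand{\range}{\mathcal{R}}
\newcommand{\diag}{\mathsf{diag}}
\newcommand{\ntwo}[1]{\lVert #1\rVert_2}
\newcommand{\nf}[1]{\lVert #1\rVert_F}
\newcommand{\nL}[2]{\lVert #1\rVert_{L^{#2}}}

\title{Randomized subspace iteration:\\ Matching upper and lower bounds for every canonical angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constants, each canonical angle between the dominant singular subspace of a matrix and the subspace computed by randomized subspace iteration with a Gaussian starting guess. The answer is an explicit function of the singular values. It holds for every spectrum, every number of iterations and every amount of oversampling, including none, and it needs no singular value gap. Earlier closed-form bounds were either one-sided or required proportional oversampling and a tail of large effective rank. We also give structural bounds for arbitrary starting guesses. For target rank $k$ and a generic starting guess with $\ell$ columns, they show that the convergence of the $j$-th smallest angle is governed by the ratio $\sigma_{k+\ell-j+1}/\sigma_j$.
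\end{abstract}

\section{Introduction}
Randomized subspace iteration multiplies a matrix $A$ into $\ell$ random vectors, applies $q$ power steps, and computes a singular value decomposition (SVD) on the resulting subspace \cite{HMT}. Its error as a low-rank approximation has been studied in detail; sharp worst-case results are in \cite{EW}. Applications such as spectral clustering and model reduction use the singular vectors themselves. For them the relevant errors are the canonical angles $\theta_1\le\dots\le\theta_k$ between the $k$ dominant left singular vectors and the computed subspace.

The analysis usually has a structural part, which holds for any starting guess, and a probabilistic part. The main structural theorem of Saibaba \cite[Theorem 1]{Sai} is equivalent to
\begin{equation}\label{eq:sai}
\tan\theta_j\le\Big(\frac{\sigma_{k+1}}{\sigma_j}\Big)^{2q+1}\ntwo{\Omega_2\Omega_1^\dagger},\qquad j=1,\dots,k,
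\end{equation}
together with a similar bound for the right singular vectors. Here $\Omega_1$ and $\Omega_2$ are the components of the starting guess along the $k$ dominant right singular vectors and along their complement. Two later papers sharpened the Gaussian case. Dong, Martinsson and Nakatsukasa \cite{DMN} obtained two-sided bounds when $\ell$ is a large multiple of $k$ and the trailing spectrum has effective rank much larger than $\ell$. Wang and Townsend \cite{WT} expressed the distribution of the largest angle through a hypergeometric function of a random matrix, and deduced an upper bound in terms of Frobenius norms.

These results do not give the size of $\theta_j$ for a general spectrum. When the singular values decay, their closed-form bounds can exceed it by a factor exponential in $\ell-j$. This paper finds the size of $\theta_j$ in all cases.

\subsection{Contributions and overview of paper}

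\textbf{Structural bounds.} Theorem~\ref{thm:struct} contains \eqref{eq:sai} as a special case and adds a lower bound. Together, the two bounds identify the exact rate of convergence of each angle.

\textbf{Probabilistic bounds.} Our main result is Theorem~\ref{thm:main}. It gives an explicit number $\Psi_j$ such that, for a Gaussian starting guess, $\tan^2\theta_j$ lies within an absolute constant factor of $\Psi_j$ with probability at least $0.99$. Tail bounds are given on both sides. No upper or lower bound for a single angle that holds with probability $1/2$ can therefore improve on it by more than a constant factor, for any matrix.

\textbf{Weighted Gaussian pairs.} The main result is a case of Theorem~\ref{thm:pair}, which locates every generalized singular value of a pair of Gaussian matrices with arbitrary row weights. That theorem also covers individual singular vectors and the singular values of the sketch.

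Section~\ref{sec:proofs} contains the proofs and Section~\ref{sec:ex} evaluates $\Psi_j$ for several spectra. We work with real matrices in exact arithmetic and do not track the absolute constants. As in \eqref{eq:sai}, the angles are measured to the full $\ell$-dimensional computed subspace, before any truncation to rank $k$.

\section{Background and preliminaries}
\subsection{Notation}\label{ssec:not}
Let $A\in\R^{m\times n}$ have rank $r$ and thin SVD $A=U\Sigma V^\top$, with $\sigma_1\ge\dots\ge\sigma_r>0$. The first $k$ columns of $U$ and $V$ form $U_k$ and $V_k$. If $\sigma_k=\sigma_{k+1}$, any SVD may be fixed. We write $\range(M)$ for the range of $M$ and $M_{i:j}$ for its rows $i,\dots,j$.

The letters $C,c$ denote positive absolute constants that may change between occurrences, and $x\asymp y$ means $cy\le x\le Cy$. For a random variable $\xi$ and $s>0$, put $\nL{\xi}{s}=(\E|\xi|^s)^{1/s}$. This quantity is nondecreasing in $s$ and satisfies H\"older's inequality.

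\paragraph{Canonical angles} Let $\dim\mc M\ge\dim\mc N=k$, and let $P$ be the orthogonal projector onto $\mc N$. By the Courant--Fischer theorem, the $j$-th smallest canonical angle between $\mc M$ and $\mc N$ satisfies
\begin{equation}\label{eq:cf}
\tan^2\theta_j=\min_{\substack{\mc Y\subset\mc M\\ \dim\mc Y=j}}\ \max_{0\ne y\in\mc Y}\frac{\ntwo{(I-P)y}^2}{\ntwo{Py}^2}.
\end{equation}

\paragraph{Head and tail counts} Let $a_1\ge\dots\ge a_k>0$ be a sequence with a marked index $j$. For $z>0$ define
\[
H_a(z)=\sum_{i\le j}\min\Big\{1,\frac z{a_i}\Big\},\qquad T_a(z)=\sum_{i\ge j}\min\Big\{1,\frac{a_i}z\Big\}.
\]
The function $H_a$ is nondecreasing and $T_a$ is nonincreasing. Put
\[
h_a=H_a(a_j)=\sum_{i\le j}\frac{a_j}{a_i},\qquad \tau_a=T_a(a_j)=\sum_{i\ge j}\frac{a_i}{a_j},\qquad w_a=\max_{z>0}\min\{H_a(z),T_a(z)\}.
\]
Informally, $h_a$ and $\tau_a$ count the entries before and after $a_j$ that are comparable to it. The number $w_a$ is the height at which the graphs of $H_a$ and $T_a$ cross, and can be found by bisection. Directly from the definitions,
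\begin{equation}\label{eq:wbounds}
1\le\min\{h_a,\tau_a\}\le w_a\le\max\{h_a,\tau_a\},\qquad w_a\le\min\{j,k-j+1\}.
\end{equation}
Given a second such sequence $b$ with marked index $j'$, define
\begin{equation}\label{eq:psi}
w=\max\{w_a,w_b\},\qquad \Psi=\frac{b_{j'}}{a_j}\cdot\frac{(w+h_a)(w+\tau_b)}{(w+\tau_a)(w+h_b)}.
\end{equation}

\subsection{Randomized subspace iteration}
The input is a starting guess $\Omega\in\R^{n\times\ell}$, with $\ell=k+\rho$ and $\rho\ge0$, and an integer $q\ge0$. The algorithm computes an orthonormal basis $Q$ for the range of the sketch $Y=(AA^\top)^qA\Omega$. It then computes the thin SVD $Q^\top A=U_B\widehat\Sigma\Vh^\top$ and sets $\Uh=QU_B$. Let $\theta_j$ be the canonical angles between $U_k$ and $\Uh$, and $\nu_j$ those between $V_k$ and $\Vh$, in increasing order.

\begin{assumption}\label{ass}
We have $1\le k\le\ell\le r$, and $G=V^\top\Omega\in\R^{r\times\ell}$ has rank $\ell$.
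\end{assumption}

If $\Omega$ is standard Gaussian, then so is $G$, and the rank condition holds almost surely. Under Assumption~\ref{ass}, $\range(\Uh)=\range(U\Sigma^{2q+1}G)$ and $\range(\Vh)=\range(V\Sigma^{2q+2}G)$. Put
\[
\lambda_i=\sigma_i^{4q+2},\qquad \alpha(x)=\sum_{i\le k}\lambda_i(Gx)_i^2,\qquad \beta(x)=\sum_{i>k}\lambda_i(Gx)_i^2 .
\]
Then \eqref{eq:cf} becomes
\begin{equation}\label{eq:minmax}
\tan^2\theta_j=\min_{\substack{\mc X\subset\R^\ell\\ \dim\mc X=j}}\ \max_{0\ne x\in\mc X}\frac{\beta(x)}{\alpha(x)}.
\end{equation}
The same identity holds for $\nu_j$ with $\lambda_i=\sigma_i^{4q+4}$. With this change, \emph{every result below about $\theta_j$ also holds for $\nu_j$}.

For $1\le j\le k$ we use the indices
\[
j'=\ell-j+1,\qquad j_*=k+j'=k+\ell-j+1 .
\]
If $j_*>r$, then $\range(U_k)\cap\range(\Uh)$ has dimension at least $k+\ell-r\ge j$, so $\theta_j=0$. We therefore assume $j_*\le r$.

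\section{Accuracy of singular vectors}

\subsection{Bounds for canonical angles}
The first result is elementary and involves no randomness.

\begin{theorem}[Structural bounds]\label{thm:struct}
Let Assumption~\ref{ass} hold, and let $1\le j\le k$ with $j_*\le r$.
\begin{enumerate}
\item[(a)] If $0\le s\le\ell-j$ and $X\in\R^{\ell\times j}$ satisfies $G_{1:j}X=I$ and $G_{k+1:k+s}X=0$, then
\[
\tan^2\theta_j\le\frac{\lambda_{k+s+1}}{\lambda_j}\,\ntwo{G_{k+s+1:r}X}^2 .
\]
\item[(b)] If $X'\in\R^{\ell\times j'}$ satisfies $G_{k+1:j_*}X'=I$ and $G_{1:j-1}X'=0$, then
\[
\tan^2\theta_j\ge\frac{\lambda_{j_*}}{\lambda_j}\,\ntwo{G_{j:k}X'}^{-2}.
\]
\end{enumerate}
\end{theorem}

Taking $s=0$ and the first $j$ columns of $\Omega_1^\dagger=G_{1:k}^\dagger$ for $X$ recovers \eqref{eq:sai}. At the other extreme, take $s=\ell-j$. Then $X$ and $X'$ exist as soon as two $\ell\times\ell$ submatrices of $G$ are invertible, and they do not depend on $q$. For a generic starting guess, $\tan\theta_j$ thus stays between two fixed positive multiples of $(\sigma_{j_*}/\sigma_j)^{2q+1}$ for all $q$.

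The two norms in Theorem~\ref{thm:struct} can be far from each other's reciprocals. The next result closes this gap for Gaussian starting guesses.

\subsection{Probabilistic bounds}
Let $w_j$ and $\Psi_j$ be the quantities \eqref{eq:psi} for the sequences
\[
a=(\lambda_1,\dots,\lambda_k)\ \text{ marked at }j,\qquad b=(\lambda_{k+1},\dots,\lambda_r)\ \text{ marked at }j'.
\]
Written out,
\[
\Psi_j=\frac{\lambda_{j_*}}{\lambda_j}\cdot
\frac{\Big(w_j+\sum_{i=1}^{j}\lambda_j/\lambda_i\Big)\Big(w_j+\sum_{i=j_*}^{r}\lambda_i/\lambda_{j_*}\Big)}
{\Big(w_j+\sum_{i=j}^{k}\lambda_i/\lambda_j\Big)\Big(w_j+\sum_{i=k+1}^{j_*}\lambda_{j_*}/\lambda_i\Big)} .
\]
By \eqref{eq:wbounds}, $1\le w_j\le j'$.

\begin{theorem}[Main theorem]\label{thm:main}
There are absolute constants $C,c>0$ with the following property. Let $A$ be any real matrix of rank $r$, let $q\ge0$ and $1\le j\le k\le\ell$ with $j_*\le r$, and let $\Omega\in\R^{n\times\ell}$ be standard Gaussian. Then for every $K\ge1$,
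\[
\Prob\big\{\tan^2\theta_j>K\Psi_j\big\}\le\Big(\frac CK\Big)^{cw_j},\qquad
\Prob\big\{\tan^2\theta_j<\Psi_j/K\big\}\le\Big(\frac CK\Big)^{cw_j}.
\]
\end{theorem}

Three consequences are immediate.

First, since $w_j\ge1$, the median of $\tan^2\theta_j$ is always $\asymp\Psi_j$. When $w_j$ exceeds an absolute constant, we also have $\E\tan^2\theta_j\asymp\Psi_j$, and the two-sided estimate fails with probability exponentially small in $w_j$.

Second, all angles can be treated at once. With probability at least $1-\delta$, the bounds $\Psi_j/K_j\le\tan^2\theta_j\le K_j\Psi_j$ hold for all admissible $j$, where $K_j=C(2k/\delta)^{1/(cw_j)}$.

Third, the dimensions of $A$ play no direct role. Each singular value contributes according to how close it is to $\sigma_j$ or $\sigma_{j_*}$.

\subsection{Comparison with other bounds}
For Gaussian $\Omega$, Saibaba \cite[Theorem 6]{Sai} replaces $\ntwo{\Omega_2\Omega_1^\dagger}$ in \eqref{eq:sai} by a constant of order $\sqrt{\ell(n-k)}/\rho$. That result assumes $\rho\ge2$ and $\sigma_k>\sigma_{k+1}$, and it is one-sided.

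Dong, Martinsson and Nakatsukasa \cite{DMN} show that $\tan^2\theta_j$ has order $(\ell\lambda_j)^{-1}\sum_{i>k}\lambda_i$. They assume that $\ell/k$ and $\eta/\ell$ are sufficiently large, where $\eta=(\sum_{i>k}\lambda_i)^2/\sum_{i>k}\lambda_i^2$. For geometrically decaying singular values $\eta$ is bounded, so the second condition fails. Theorem~\ref{thm:main} needs neither condition, and it reduces to their formula when both hold (Section~\ref{sec:ex}). Their constants tend to one as the two ratios grow, which we do not recover.

Wang and Townsend \cite{WT} treat the largest angle. Their exact distribution function is an expectation over random matrices, which they evaluate by Monte Carlo sampling. In our notation, their summary estimate for $\rho\ge1$ and $\min\{m,n\}\ge2k+\rho$ is
\[
\tan^2\theta_k\le\frac1{2\delta}\Big(\sum_{i\le k}\lambda_i^{-1}\Big)\Big(\sum_{i>k}\lambda_i\Big)\quad\text{with probability at least }1-\delta .
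\]
Theorem~\ref{thm:main} does not replace the exact distribution function. It gives the order of magnitude in closed form, from both sides, and for all $k$ angles.

Several ideas used here have precedents. Spending spare columns to annihilate trailing singular directions is classical and gives the ratio $\sigma_{\ell+1}/\sigma_j$; see \cite[Chapter 14]{Par} and \cite{WZZ}. Tuples of convergence factors that pair leading eigenvalues with successive trailing ones occur in the majorization bounds of \cite{ZAKN}. The balance $H_a(z)=T_a(z)$ is a relative of the equation $\sum_i a_i/(a_i+z)=\ell$, which governs expected Gaussian projections \cite{DLLM}. To our knowledge, the formula \eqref{eq:psi} and its two-sided validity are new.

\section{Weighted Gaussian pairs and singular values}\label{sec:pair}
Let $a_1\ge\dots\ge a_k>0$ and $b_1\ge\dots\ge b_N>0$ have arbitrary marked indices $j$ and $j'$, and put $\ell=j+j'-1$. We assume no order between the two sequences, and we do not require $k\le\ell$. Let $G_a\in\R^{k\times\ell}$ and $G_b\in\R^{N\times\ell}$ be independent standard Gaussian matrices. Define
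\[
\alpha(x)=\sum_ia_i(G_ax)_i^2,\qquad \beta(x)=\sum_ib_i(G_bx)_i^2,\qquad
t=\min_{\dim\mc X=j}\ \max_{0\ne x\in\mc X}\frac{\beta(x)}{\alpha(x)} .
\]
Almost surely $\alpha+\beta$ is positive definite, so the two forms can be diagonalized together. Then $t$ is the $j$-th smallest of the $\ell$ ratios of their diagonal entries, which lie in $[0,\infty]$. At most $j-1$ of the ratios vanish and at most $j'-1$ are infinite, so $0<t<\infty$.

\begin{theorem}\label{thm:pair}
With $w$ and $\Psi$ from \eqref{eq:psi}, for every $K\ge1$,
\[
\Prob\{t>K\Psi\}\le(C/K)^{cw},\qquad \Prob\{t<\Psi/K\}\le(C/K)^{cw}.
\]
\end{theorem}

Because $a$ and $b$ are unrelated, the theorem applies to the span of any set of singular vectors. We record the case of a single vector, and a limiting case.

\begin{corollary}\label{cor}
Let $\Omega$ be standard Gaussian. Each of the following random variables $\xi$ satisfies the bounds of Theorem~\ref{thm:pair}, with $\xi$ in place of $t$ and the stated $w$ and $\Psi$.
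\begin{enumerate}
\item[(a)] $\xi=\tan^2\angle(u_i,\Uh)$, where $u_i$ is any column of $U$ and $\ell<r$. Here $b$ is $(\lambda_1,\dots,\lambda_r)$ with $\lambda_i$ deleted, marked at $\ell$, and
\[
w=w_b,\qquad \Psi=\frac{b_\ell}{\lambda_i}\cdot\frac{w+\tau_b}{w+h_b}.
\]
\item[(b)] $\xi=\sigma_j(Y)^2$, where $j\le\min\{\ell,r\}$. Here $a=(\lambda_1,\dots,\lambda_r)$ is marked at $j$, and
\[
w=\max\{w_a,\ell-j+1\},\qquad \Psi=\lambda_j\,w\,\frac{w+\tau_a}{w+h_a}.
\]
\end{enumerate}
\end{corollary}

\section{Proofs}\label{sec:proofs}
We first list the facts we need about a standard Gaussian matrix $Z$.
\begin{enumerate}
\item[(G1)] If $Z$ has $d$ columns, $D$ is fixed and $u\ge0$, then each of the inequalities
\[
\ntwo{DZ}\le\nf D+(\sqrt d+u)\ntwo D,\qquad \min_{\ntwo y=1}\ntwo{DZy}\ge\nf D-(\sqrt d+1+u)\ntwo D
\]
fails with probability at most $e^{-u^2/2}$. This is Gordon's comparison theorem combined with Gaussian concentration \cite{Gor,DS}. The second inequality also uses $\E\ntwo{Dg}\ge\nf D-\ntwo D$ for a standard Gaussian vector $g$, which follows from the Poincar\'e inequality.
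\item[(G2)] If $Z$ is $d\times(d+p-1)$ with $1\le d\le p$, then $\Prob\{\ntwo{Z^\dagger}>e\sqrt{2/p}\,y\}\le y^{-p}$ for $y\ge1$. For $d\ge2$ this follows from \cite[Proposition A.3]{HMT}. For $d=1$ it follows from the Chernoff bound for $\chi_p^2$.
\item[(G3)] Let $Z$ be $M\times j$ with $M\ge j$, and let $W=Z^\top Z$. Then $ZW^{-1/2}$ is independent of $W$. If $Q\in\R^{j\times d}$ is fixed and has orthonormal columns, then $(Q^\top W^{-1}Q)^{-1}$ is a standard Wishart matrix with $M-j+d$ degrees of freedom \cite[Theorem 3.2.11]{Mui}.
\item[(G4)] If $Z$ is $M\times M$ and $1\le d\le M$, then its $d$-th smallest singular value is at most $Cd/\sqrt M$ with probability at least $1-e^{-cd}$. The estimate is due to Szarek \cite{Sza}; this form is a case of the main theorem of \cite{Wei}.
\end{enumerate}
We also use repeatedly that a standard Gaussian matrix, restricted to an independent subspace and written in an orthonormal basis of it, is again standard Gaussian.

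\subsection{Proof of Theorem~\ref{thm:struct}}
For (a), the range of $X$ has dimension $j$. For $x=Xy$ we have
\[
\alpha(x)\ge\lambda_j\ntwo y^2,\qquad \beta(x)\le\lambda_{k+s+1}\ntwo{G_{k+s+1:r}X}^2\ntwo y^2 .
\]
Now apply \eqref{eq:minmax}. For (b), the range of $X'$ has dimension $\ell-j+1$, so it meets every $j$-dimensional subspace in a nonzero vector $x=X'y$. For this vector, $\beta(x)\ge\lambda_{j_*}\ntwo y^2$ and $\alpha(x)\le\lambda_j\ntwo{G_{j:k}X'}^2\ntwo y^2$. \qed

\subsection{Proof of Theorem~\ref{thm:pair}}
Two symmetries reduce the theorem to the upper tail. We then bound $t$ in two ways. The first is sharp unless both $\tau_a$ and $h_b$ are much larger than $w$. The second handles exactly that case.

Rescaling $a$ or $b$ changes $t$ and $\Psi$ by the same factor and leaves the counts $h,\tau,w$ unchanged. We may therefore take $a_j=b_{j'}=1$ when convenient.

\paragraph{1. Symmetries}
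Let $a^\vee=(1/a_k,\dots,1/a_1)$, marked at the entry $1/a_j$, that is, at index $k-j+1$. Define $b^\vee$ in the same way. Then $H_{a^\vee}(1/z)=T_a(z)$ and $T_{a^\vee}(1/z)=H_a(z)$. Hence $h_{a^\vee}=\tau_a$, $\tau_{a^\vee}=h_a$ and $w_{a^\vee}=w_a$.

\begin{lemma}\label{lem:sym}
(a) Replacing $(a,b)$ by $(b,a)$ preserves $w$ and replaces $t$ and $\Psi$ by their reciprocals.

(b) Replacing $(a,b)$ by $(b^\vee,a^\vee)$ preserves $w$, $\Psi$ and the distribution of $t$.
\end{lemma}

\begin{proof}
The claims about $w$ and $\Psi$ are read off from \eqref{eq:psi}. Among $\ell$ ratios, the $j$-th smallest is the $j'$-th largest, which proves (a).

For (b), note that $t$ depends only on the range $\mc S\subset\R^{k+N}$ of the matrix obtained by stacking $G_a$ on $G_b$. This is a uniformly distributed subspace of dimension $\ell$. Its complement $\mc S^\perp$ is uniformly distributed of dimension $k+N-\ell=(N-j'+1)+(k-j+1)-1$. After reordering coordinates, $\mc S^\perp$ thus realizes the problem for $(b^\vee,a^\vee)$. Call its value $t^\vee$.

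For $y>0$ let $D=\diag(ya,-b)$. Write $n_+$ and $n_-$ for the numbers of positive and negative squares of a quadratic form. For all but finitely many $y$, the form $D$ is nondegenerate on $\mc S$. Its $D$-orthogonal complement is $D^{-1}\mc S^\perp$, so Sylvester's law of inertia gives
\[
n_-(D|_{\mc S})+n_-(D^{-1}|_{\mc S^\perp})=N .
\]
For such $y$,
\[
t<y\iff n_+(D|_{\mc S})\ge j\iff n_-(D|_{\mc S})\le j'-1\iff n_-(D^{-1}|_{\mc S^\perp})\ge N-j'+1 .
\]
Since $-yD^{-1}=\diag(-1/a,\,y/b)$, the last condition says $t^\vee<y$. Hence $t=t^\vee$.
\end{proof}

\paragraph{2. A weighted quotient of Gaussian matrices}
For an integer $p\ge1$ put $\langle D\rangle_p=\ntwo D^2+\nf D^2/p$.

\begin{lemma}\label{lem:quot}
Let $G\in\R^{(j+p-1)\times j}$ and $\Gamma\in\R^{M\times j}$ be independent standard Gaussian matrices. Let $D_1,D_2$ be fixed square matrices of conforming sizes, and put $F=D_1\Gamma G^\dagger D_2$. Then
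\[
\big\lVert\,\ntwo F^2\,\big\rVert_{L^{p/16}}\le C\langle D_1\rangle_p\langle D_2\rangle_p .
\]
\end{lemma}

\begin{proof}
We probe $F$ with random vectors, as in Dixon's norm estimator \cite{Dix}. Let $Z\in\R^{(j+p-1)\times p}$ be standard Gaussian and independent of $G$ and $\Gamma$. If $v$ is a top right singular vector of $F$, then $\ntwo{FZ}\ge\ntwo F\ntwo{Z^\top v}$.

Put $d=\min\{j,p\}$. Choose $Q_1$ with $p$ orthonormal columns whose span contains $\range(D_2Z)$. Then choose $Q_2$ with $d$ orthonormal columns whose span contains $\range(G^\dagger Q_1)$. The matrix $Q_1$ depends only on $Z$, and $Q_2$ only on $Z$ and $G$. We obtain
\begin{equation}\label{eq:four}
\ntwo F\le\ntwo{Z^\top v}^{-1}\cdot\ntwo{G^\dagger Q_1}\cdot\ntwo{D_1\Gamma Q_2}\cdot\ntwo{D_2Z}.
\end{equation}

For the second factor, write $G^\dagger=W^{-1/2}O^\top$ with $W=G^\top G$ and $O=GW^{-1/2}$. By (G3), the $j\times p$ contraction $O^\top Q_1$ is independent of $W$. Its range lies in the span of some $Q_3$ with $d$ orthonormal columns, also independent of $W$. Therefore $\ntwo{G^\dagger Q_1}^2\le\ntwo{Q_3^\top W^{-1}Q_3}$. By (G3) again, the right side is distributed as the squared norm of the pseudoinverse of a $d\times(d+p-1)$ standard Gaussian matrix.

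Let $y\ge1$. By (G2), each of the first two factors in \eqref{eq:four} exceeds $Cy/\sqrt p$ with probability at most $y^{-p}$. The matrices $\Gamma Q_2$ and $Z$ are standard Gaussian with at most $p$ columns. By (G1) with $u=\sqrt{2p\log y}$, the last two factors exceed $Cy(p\langle D_1\rangle_p)^{1/2}$ and $Cy(p\langle D_2\rangle_p)^{1/2}$, respectively, with probability at most $y^{-p}$ each.

A nonnegative variable $\xi$ with $\Prob\{\xi>y\}\le y^{-p}$ for $y\ge1$ has $\E\xi^{p/2}\le2$, so $\nL\xi{p/2}\le4$. H\"older's inequality now bounds the $L^{p/8}$ norm of $\ntwo F$ by $C(\langle D_1\rangle_p\langle D_2\rangle_p)^{1/2}$.
\end{proof}

\paragraph{3. Averaging the weights}
The next lemma uses concavity to replace many small weights by a few weights of a chosen size $z$.

\begin{lemma}\label{lem:avg}
Let $z>0$ and let $p\ge1$ be an integer. Put $n_a=\#\{i<j:a_i<z\}$ and $n_b=\#\{i>j':b_i>z\}$.
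\begin{enumerate}
\item[(a)] If $T_a(z)\ge p+n_a$, then $\displaystyle\nL t{p/16}\le C\,\frac{b_{j'}}z\Big(1+\frac{H_a(z)}p\Big)\Big(1+\frac{\tau_b}p\Big)$.
\item[(b)] If $H_b(z)\ge p+n_b$, then $\displaystyle\nL t{p/16}\le C\,\frac z{a_j}\Big(1+\frac{T_b(z)}p\Big)\Big(1+\frac{h_a}p\Big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (b) is part (a) for the pair $(b^\vee,a^\vee)$ at scale $1/z$, by Lemma~\ref{lem:sym}. We prove (a).

The kernel of the first $j'-1$ rows of $G_b$ has dimension $j$. On this kernel, $G_a$ and the remaining rows of $G_b$ become independent standard Gaussian matrices $G$ and $\Gamma$ with $j$ columns. Let $D_1=\diag(b_{j'},\dots,b_N)^{1/2}$. For $g\in[0,\infty)^k$ put
\[
f(g)=\inf\Big\{\sum_ig_i(Gx)_i^2:\ \ntwo{D_1\Gamma x}=1\Big\}.
\]
Then $t\le1/f(a)$. The function $f$ is concave and nondecreasing in each coordinate.

The vector $(\min\{1,a_i/z\})_{i\ge j}$ has entries in $[0,1]$ and sum at least $p+n_a$. The polytope of vectors with entries in $[0,1]$ and a given integer sum has only $0/1$ vertices. Hence our vector dominates a convex combination, with coefficients $\pi_S$, of indicators of sets $S\subset\{j,\dots,k\}$ of size $p+n_a$. Define
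\[
g_i^S=\begin{cases}a_i&\text{if }i<j\text{ and }a_i\ge z,\\ z&\text{if }i\in S,\\ 0&\text{otherwise.}\end{cases}
\]
Then $a\ge\sum_S\pi_Sg^S$ entrywise, so $f(a)\ge\sum_S\pi_Sf(g^S)$. The map $y\mapsto y^{-p/16}$ is convex and decreasing, which gives
\begin{equation}\label{eq:jensen}
\E\,t^{p/16}\le\sum_S\pi_S\,\E\,f(g^S)^{-p/16}.
\end{equation}

Each $g^S$ has exactly $(j-1-n_a)+(p+n_a)=j+p-1$ nonzero entries. Let $G_S$ consist of the corresponding rows of $G$, and let $D_2$ be the diagonal matrix of the corresponding $(g_i^S)^{-1/2}$. Since $x=G_S^\dagger D_2\,(D_2^{-1}G_Sx)$, we have
\[
1/f(g^S)\le\ntwo{D_1\Gamma G_S^\dagger D_2}^2 .
\]
Moreover $\ntwo{D_2}^2\le1/z$, and
\[
z\nf{D_2}^2=\sum_{i<j,\ a_i\ge z}\frac z{a_i}+n_a+p\le H_a(z)+p .
\]
Thus $\langle D_2\rangle_p\le z^{-1}(2+H_a(z)/p)$, while $\langle D_1\rangle_p=b_{j'}(1+\tau_b/p)$. Apply Lemma~\ref{lem:quot} to each term of \eqref{eq:jensen}.
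\end{proof}

Choosing $z$ suitably gives the first upper bound.

\begin{lemma}\label{lem:first}
For all $a$ and $b$, $\displaystyle\ \nL t{w/32}\le C\,\Psi\Big(1+\frac{\min\{\tau_a,h_b\}}w\Big)$.
\end{lemma}

\begin{proof}
Take $a_j=b_{j'}=1$ and $p=\lfloor w\rfloor\ge w/2$. We first show that
\begin{equation}\label{eq:star}
\tau_a\ge w\ \text{ or }\ w_a=w\quad\Longrightarrow\quad \nL t{w/32}\le C\Psi(1+h_b/w).
\end{equation}
We have $\Psi(1+h_b/w)=\frac{w+h_a}{w+\tau_a}(1+\tau_b/w)$. By Lemma~\ref{lem:avg}(a), it suffices to find $z$ with
\[
T_a(z)\ge p+n_a\qquad\text{and}\qquad B:=\frac1z\Big(1+\frac{H_a(z)}w\Big)\le6\,\frac{w+h_a}{w+\tau_a}.
\]
There are three cases.
\begin{itemize}
\item If $\tau_a\ge2w$, take $z=\tau_a/(2w)\ge1$. Then $T_a(z)=2w>w_a$, so $H_a(z)\le w$ by the definition of $w_a$. Hence $n_a\le H_a(z)\le w$ and $B\le4w/\tau_a$.
\item If $w\le\tau_a<2w$, take $z=1$. Then $n_a=0$, $T_a(z)=\tau_a\ge p$ and $B=1+h_a/w$.
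\item If $\tau_a<w=w_a$, take $z$ with $H_a(z)\ge w$ and $T_a(z)\ge w$. Since $T_a(1)<w$, we have $z<1$. Hence $n_a=0$ and $H_a(z)=zh_a\ge w$, so $B\le2h_a/w$.
\end{itemize}
In each case both requirements hold, which proves \eqref{eq:star}. By Lemma~\ref{lem:sym}(b) we also have
\[
h_b\ge w\ \text{ or }\ w_b=w\quad\Longrightarrow\quad \nL t{w/32}\le C\Psi(1+\tau_a/w).
\]
If $\tau_a$ and $h_b$ are both at least $w$, both implications apply and we take the better bound. If exactly one of them is at least $w$, the corresponding implication gives the bound $2C\Psi$. If neither is, one implication still applies, because $w\in\{w_a,w_b\}$, and it again gives $2C\Psi$.
\end{proof}

\paragraph{4. The case of large $\tau_a$ and $h_b$}
Here we use the fact that a weighted square Gaussian matrix has many small singular values.

\begin{lemma}\label{lem:small}
Let $Z\in\R^{M\times M}$ be standard Gaussian and let $b_1,\dots,b_M\ge1$. Suppose that $h=\sum_i1/b_i\ge64d$ for an integer $d\ge1$. With probability at least $1-Ce^{-cd}$, there is a subspace of dimension $2d$ on which $\sum_ib_i(Zx)_i^2\le Cd^2\ntwo x^2/h$.
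\end{lemma}

\begin{proof}
Let $D=\diag(b)^{-1/2}$. Then $\ntwo D\le1$ and $64d\le\nf D^2=h\le M$. Let $U_0$ contain the left singular vectors of $Z$ for its $2d$ smallest singular values, and let $s_0$ be the largest of these values. Then
\[
(Z^{-1}D)^\top(Z^{-1}D)=D(ZZ^\top)^{-1}D\succeq s_0^{-2}\,DU_0U_0^\top D .
\]
It follows that $D^{-1}Z$ has $2d$ singular values that are at most $s_0/\sigma_{\min}(DU_0)$.

The range of $U_0$ is uniformly distributed. So $\sigma_{\min}(DU_0)$ has the distribution of
\[
\sigma_{\min}\big(DZ_0(Z_0^\top Z_0)^{-1/2}\big)\ge\sigma_{\min}(DZ_0)/\ntwo{Z_0},
\]
where $Z_0\in\R^{M\times2d}$ is standard Gaussian. By (G1) with $u=\sqrt d$, this is at least $(\sqrt h/2)/(2\sqrt M)$ with probability at least $1-2e^{-d/2}$. By (G4), $s_0\le Cd/\sqrt M$ with probability at least $1-e^{-cd}$. A union bound completes the proof.
\end{proof}

\begin{lemma}\label{lem:second}
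Let $a_j=b_{j'}=1$, and let $d\ge w$ be an integer with $\min\{\tau_a,h_b\}\ge64d$. Then $t\le Cd^2/(\tau_ah_b)$ with probability at least $1-Ce^{-cd}$.
\end{lemma}

\begin{proof}
Put
\[
\mu=\frac{\tau_ah_b}{d^2}\ge1,\qquad z_a=\frac{\tau_a}{4d}\ge1,\qquad z_b=\frac{4d}{h_b}\le1 .
\]
Then $T_a(z_a)=H_b(z_b)=4d>w$. The definition of $w$ forces
\begin{equation}\label{eq:few}
H_a(z_a)\le d,\qquad T_b(z_b)\le d .
\end{equation}
Let $j_1=\#\{i<j:a_i\ge z_a\}$. Each index $j_1<i\le j$ contributes $1$ to $H_a(z_a)$, so $1\le j-j_1\le d$. Define
\[
\alpha_1(x)=\sum_{i\le j_1}a_i(G_ax)_i^2,\qquad \alpha_2(x)=\sum_{i\ge j}a_i(G_ax)_i^2,
\]
so that $\alpha\ge\alpha_1+\alpha_2$. We construct one subspace for each of these forms and then add the two subspaces.

\emph{A subspace $\mc X_2\subset\ker\alpha_1$ of dimension $d$ on which $\mu\beta\le C_2\alpha_2$.}
The kernel of the first $j_1$ rows of $G_a$ has dimension $\ell-j_1\ge j'$. Choose a $j'$-dimensional subspace of it that depends only on those rows. On this subspace the first $j'$ rows of $G_b$ form a square standard Gaussian matrix. Lemma~\ref{lem:small} gives a further subspace, of dimension $2d$, on which
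\[
\sum_{i\le j'}b_i(G_bx)_i^2\le Cd^2\ntwo x^2/h_b .
\]
By \eqref{eq:few}, at most $d$ indices $i>j'$ have $b_i>z_b$. Inside the $2d$-dimensional subspace, choose a $d$-dimensional subspace $\mc X_2$ that these rows of $G_b$ annihilate.

The subspace $\mc X_2$ is independent of the other rows of $G_b$ and of the rows $i\ge j$ of $G_a$. The weights of the other rows of $G_b$ are at most $z_b$, and by \eqref{eq:few} they sum to at most $dz_b$. By (G1) with $u=\sqrt d$, these rows contribute at most $9dz_b\ntwo x^2=36d^2\ntwo x^2/h_b$ to $\beta$ on $\mc X_2$. The weights in $\alpha_2$ are at most $1$ and sum to $\tau_a\ge64d$. So (G1) also gives $\alpha_2(x)\ge\tau_a\ntwo x^2/4$ on $\mc X_2$. Altogether, with probability at least $1-Ce^{-cd}$,
\[
\mu\beta(x)\le C\tau_a\ntwo x^2\le C_2\alpha_2(x)\qquad\text{for all }x\in\mc X_2,
\]
where $C_2$ is an absolute constant.

\emph{A subspace $\mc X_1$ of dimension $j_1$ on which $\mu\beta+\alpha_2\le C_1\alpha_1$.}
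If $j_1=0$, take $\mc X_1=\{0\}$. Otherwise, consider the problem of Section~\ref{sec:pair} for the forms $\alpha_1$ and $\mu\beta+\alpha_2$, which use disjoint sets of Gaussian rows. Call its value $\hat t$. Its first sequence is $\hat a=(a_1,\dots,a_{j_1})$, marked at $j_1$. Its second sequence $\hat b$ is the decreasing rearrangement of $(\mu b_1,\dots,\mu b_N,a_j,\dots,a_k)$, marked at $\ell-j_1+1=j'+(j-j_1)$. This index exists because $j-j_1\le d\le\tau_a\le k-j+1$.

Since $\mu b_{j'}\ge1=a_j$, the first $j'$ entries of $\hat b$ are $\mu b_1,\dots,\mu b_{j'}$. At the scale $z=\mu z_b=4\tau_a/d=16z_a$ we therefore have
\[
H_{\hat b}(z)\ge H_b(z_b)=4d,\qquad n_{\hat b}\le T_{\hat b}(z)\le T_b(z_b)+\tau_a/z\le5d/4 .
\]
So Lemma~\ref{lem:avg}(b) applies with $p=d$. Using $a_{j_1}\ge z_a$ and \eqref{eq:few}, we get
\[
\nL{\hat t}{d/16}\le Cz\Big(\frac1{a_{j_1}}+\frac1d\sum_{i\le j_1}\frac1{a_i}\Big)\le C\,\frac z{z_a}\Big(1+\frac{H_a(z_a)}d\Big)\le C .
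\]
By Markov's inequality, $\hat t$ is at most an absolute constant $C_1$ with probability at least $1-e^{-d/16}$. This provides $\mc X_1$, and $\alpha_1$ is positive definite on it.

\emph{Adding the subspaces.}
Suppose both constructions succeed. As $\alpha_1$ vanishes on $\mc X_2$, the sum $\mc X_1+\mc X_2$ is direct and has dimension $j_1+d\ge j$. Let $x=x_1+x_2$ with $x_i\in\mc X_i$. Then $\alpha_1(x)=\alpha_1(x_1)$, and
\begin{align*}
\mu\beta(x)&\le2\mu\beta(x_1)+2\mu\beta(x_2)\le2C_1\alpha_1(x)+2C_2\alpha_2(x_2),\\
\alpha_2(x_2)&\le2\alpha_2(x)+2\alpha_2(x_1)\le2\alpha_2(x)+2C_1\alpha_1(x).
\end{align*}
Hence $\mu\beta\le C\alpha$ on $\mc X_1+\mc X_2$, and so $t\le C/\mu$.
\end{proof}

\paragraph{5. Conclusion}
Take $a_j=b_{j'}=1$ and let $R\ge1$.

Suppose first that $\min\{\tau_a,h_b\}<128Rw$. Then Lemma~\ref{lem:first} gives $\nL t{w/32}\le CR\Psi$. By Markov's inequality, $\Prob\{t>CR^2\Psi\}\le R^{-w/32}$.

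Suppose instead that $\min\{\tau_a,h_b\}\ge128Rw$. Then Lemma~\ref{lem:second} applies with $d=\lceil Rw\rceil\le2Rw$. In this case $\Psi\ge w^2/(4\tau_ah_b)$, so
\[
\Prob\{t>CR^2\Psi\}\le Ce^{-cRw}\le CR^{-cw}.
\]

In both cases $\Prob\{t>C_0R^2\Psi\}\le C_0R^{-2cw}$, for absolute constants $C_0\ge1$ and $c>0$. Put $K=C_0R^2$ and $C=C_0^{1+1/c}$. Since $w\ge1$, we obtain $\Prob\{t>K\Psi\}\le(C/K)^{cw}$ for $K\ge C_0$. For smaller $K$ the bound is trivial. The lower tail is the upper tail for the pair $(b,a)$, by Lemma~\ref{lem:sym}(a). \qed

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}}
The matrix $G=V^\top\Omega$ is standard Gaussian. By \eqref{eq:minmax}, Theorem~\ref{thm:main} is Theorem~\ref{thm:pair} with $G_a=G_{1:k}$ and $G_b=G_{k+1:r}$.

For Corollary~\ref{cor}(a), apply \eqref{eq:cf} with $\mc N=\range(u_i)$. Then use Theorem~\ref{thm:pair} with the one-term sequence $a=(\lambda_i)$, for which $h_a=\tau_a=w_a=1$.

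For Corollary~\ref{cor}(b), take $G_a=G$ and $b_1=\dots=b_N=1/N$, marked at $j'=\ell-j+1$. Let $N\to\infty$. Almost surely $\beta(x)\to\ntwo x^2$ uniformly on the unit sphere, so $t\to\sigma_j(Y)^{-2}$. For large $N$ we have $h_b=w_b=j'$, and $b_{j'}(w+\tau_b)\to1$. The reciprocal of \eqref{eq:psi} therefore tends to $\lambda_j(w+j')(w+\tau_a)/(w+h_a)$, where $w\le w+j'\le2w$. The tail bounds pass to the limit by Fatou's lemma. \qed

\section{Examples}\label{sec:ex}
We evaluate $\Psi_j$ by hand for four families of spectra. By Theorem~\ref{thm:main}, $\Psi_j^{1/2}$ is the order of $\tan\theta_j$ in each case.

\paragraph{1. Geometric decay}
Suppose $\sigma_{i+1}\le\sigma_i/2$ for all $i$. Then $h_a,\tau_a,h_b,\tau_b$ lie in $[1,4/3]$, and by \eqref{eq:wbounds} so does $w_j$. Hence
\[
\Psi_j^{1/2}\asymp(\sigma_{k+\ell-j+1}/\sigma_j)^{2q+1}.
\]
The bound \eqref{eq:sai} carries the ratio $(\sigma_{k+1}/\sigma_j)^{2q+1}$, which is larger by a factor of at least $2^{(2q+1)(\ell-j)}$. For the largest angle, the summary estimate of \cite{WT} is too large by a factor of order at least $2^{(2q+1)\rho}$.

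\paragraph{2. Algebraic decay}
Let $\sigma_i=i^{-\kappa}$ with $(4q+2)\kappa>1$, and let $r\ge4\ell$. In this example the implied constants depend on $(4q+2)\kappa$. Since $\ell<j_*\le2\ell$, we find $h_a\asymp j$, $\tau_a\le j'$, $h_b\asymp j'$ and $\tau_b\asymp\ell$. By \eqref{eq:wbounds}, $w_j\asymp j'$. Hence
\[
\Psi_j^{1/2}\asymp\Big(\frac j\ell\Big)^{(2q+1)\kappa}\frac{\ell}{\ell-j+1}.
\]
This order depends on neither the target rank nor the size of the matrix.

\paragraph{3. A single gap}
Let $\sigma_1=\dots=\sigma_k$ and $\sigma_{k+1}=\dots=\sigma_r$, with $r\ge k+2\ell$. Then $h_a=j$, $\tau_a=k-j+1$, $h_b=w_j=j'$ and $\tau_b=r-j_*+1$. Hence
\[
\Psi_j^{1/2}\asymp\Big(\frac{\sigma_{k+1}}{\sigma_k}\Big)^{2q+1}\frac{\sqrt{\ell(r-k)}}{\ell-j+1}.
\]
For $r=n$, the Gaussian estimate of \cite{Sai} thus has the right order for the largest angle. For the $j$-th angle it loses a factor of order $(\ell-j+1)/\rho$.

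\paragraph{4. Proportional oversampling and a flat tail}
Suppose $\ell\ge2k$ and $\eta\ge4\ell$, which covers the regime of \cite{DMN}. Let $S=\sum_{i>k}\lambda_i$. By the Cauchy--Schwarz inequality, the first $j'-1$ entries of $b$ sum to at most $S/2$. So $S/2\le b_{j'}\tau_b\le S$, and also $b_{j'}\le S/j'$. At $z=2S/j'$ we get $H_b(z)\ge j'/2$ and $T_b(z)\ge j'/4$. Thus $w_j\asymp j'\asymp\ell$, while $h_a,\tau_a,h_b\le\ell$. It follows that $\Psi_j\asymp S/(\ell\lambda_j)$, in agreement with \cite{DMN}.

\end{document}
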